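\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dhat}{\widehat{d}_n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Minimax Bounds\\ for Estimating the Dimension of a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimension of the manifold underlying a data set usually has to be inferred from the data. Kim, Rinaldo and Wasserman showed that, for $n$ noiseless observations from a manifold in $\R^m$ with reach bounded below, the minimax probability of error lies between $c^n n^{-2n}$ and $C^n n^{-n/(m-1)}$. We give a short proof of their theorem, including its dependence on the reach. For the upper bound, we observe that at least half of any $n$ points on a low-dimensional manifold have a very close neighbor. Deleting one such point gives a one-step recursion for the probability of error, which replaces the traveling salesman path, the space-filling curves and the comparison geometry of the original proof. For the lower bound, we keep the idea of a random zigzag curve, but define the curve by a formula and verify its reach by convexity.
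\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be drawn independently from a distribution $P$ that lives on an unknown compact manifold $M\subset\R^m$. A method for learning $M$ typically has to be told its dimension $d(P)$, so it is natural to ask how reliably this integer can be recovered from the sample.

Dimension estimators have been built from packing numbers \citep{Kegl}, nearest neighbor distances \citep{LB,OBRS}, counts of close pairs \citep{GS}, local principal components \citep{LON} and Wasserstein distances \citep{BJPR}. \citet{Kol} obtained an exponential error bound for noisy data, and \citet{SJK} recently studied minimax rates for a diffusion-based notion of local dimension. Our subject is the noiseless \emph{minimax risk}
\begin{equation}\label{eq:risk}
R_n=\inf_{\dhat}\,\sup_{P\in\cP}\,P^{(n)}\bigl(\dhat\neq d(P)\bigr).
\end{equation}
Here $P^{(n)}$ is the law of the sample, $\dhat$ ranges over its measurable functions, and $\cP$ is the class introduced by \citet{KRW}. This class, recalled in Section~\ref{sec:def}, is specified by a global reach $\tau_g$, a local reach $\tau_\ell$, and constants $K_I$, $K_v$, $K_p$ that control size, volume and density. We reprove Theorem~1 of that paper in the following form. We know of no earlier proof other than the original one.

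\begin{thm}\label{thm:main}
Let $m\ge2$ and $n\ge1$. There is a constant $C$, depending only on $K_I$, $K_p$ and $m$, such that
\begin{equation}\label{eq:upper}
R_n\le C^n\max\bigl\{1,\tau_g^{-(m^2-m)n}\bigr\}\,n^{-\frac{n}{m-1}}.
\end{equation}
If $\tau_g\le K_I$, then with $c=10^{-6}$,
\begin{equation}\label{eq:lower}
R_n\ge c^n\min\bigl\{\tau_\ell^{-4}n^{-2},1\bigr\}^n.
\end{equation}
\end{thm}

Three comments relate the statement and its proof to earlier work.
\begin{itemize}
\item The statement contains the original one. There, $C$ may also depend on $K_v$, $c$ may depend on $K_I$, and the lower bound is proved for $\tau_g\le\tau_\ell<K_I$ \citep[Propositions 16 and 17]{KRW}. Some restriction on $\tau_g$ is unavoidable; see Remark~\ref{rem:empty}.

\item The original upper bound constructs a short path through the sample, using geodesic balls, exponential maps, Toponogov's theorem and space-filling curves. It then bounds the probability of such a path by an iterated integral and a sum over all orderings. We use one packing bound and one leave-one-out step. Both have familiar relatives. Packing bounds for manifolds of positive reach are standard \citep{NSW,AK}, and \citet{Kegl} proposed estimating dimension by packing. Counting the points that have no close neighbor is a known device for nearest neighbor rules \citep{KP}. Averaging over the deleted point is the idea of backwards analysis \citep{Seidel} and of the permutation argument of \citet{HLW}. Our contribution is to combine these into a recursion that gives \eqref{eq:upper}.

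\item The strategy for the lower bound belongs to \citet{KRW}: by Le Cam's method \citep[see][]{Yu}, compare a uniform planar sample with a sample from a random zigzag curve. Their curve consists of shifted segments, connected by solving for circular arcs and common tangents, and its reach is obtained from a structure theorem. We add independent bumps to a fixed curve, as is customary in nonparametric statistics \citep{Tsy,ADHT}. The reach then follows from one second derivative, and the comparison of the two samples from one Jacobian.
\end{itemize}

Section~\ref{sec:def} gives the model and the packing bound. Sections~\ref{sec:upper} and~\ref{sec:lower} treat the choice between two dimensions, and Section~\ref{sec:general} deduces Theorem~\ref{thm:main}. The proofs are collected in the appendices. The only result we import is Federer's tangent inequality, Lemma~\ref{lem:federer}.

\section{Definitions and Regularity Assumptions}\label{sec:def}

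\subsection{Notation and the Reach}

A manifold is a compact topological manifold $M\subset\R^m$, possibly with boundary. If its dimension is $d$, then $\vol_M$ is $d$-dimensional Hausdorff measure restricted to $M$. We write $B(z,s)$ for a closed Euclidean ball, $B_M(p,r)$ for an open ball in the path metric of $M$, and $\omega_d$ for the volume of the unit ball of $\R^d$. The \emph{reach} $\tau(M)$ is the supremum of those $r$ for which every point at distance less than $r$ from $M$ has exactly one nearest point in $M$.

\begin{lem}[Federer]\label{lem:federer}
Let $M$ be a $d$-dimensional manifold with $\tau(M)\ge t$, where $0<t<\infty$. For each $x\in M$ there is a $d$-dimensional linear subspace $V_x\subset\R^m$ such that
\[
\dist(y-x,V_x)\le\frac{\|y-x\|^2}{2t}\qquad\text{for all }y\in M.
\]
\end{lem}

\begin{proof}
Theorem 4.18 of \citet{Fed} gives the inequality for the tangent cone at $x$. This cone is convex and has dimension at most $d$, by Theorem 4.8(12) and Remark 4.15(2) there, so it lies in a $d$-dimensional subspace. These facts are also collected in \citet[Section 3]{RZ}.
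\end{proof}

\subsection{The Distributions and their Supporting Manifolds}

Throughout, $m\ge 2$, $0<\tau_g\le\tau_\ell\le\infty$, $K_I\ge1$, $0<K_v\le2^{-m}$ and $K_p\ge(2K_I)^m$.

\begin{defn}[\citealp{KRW}]\label{def:class}
The class $\cM^d$ consists of the $d$-dimensional manifolds $M$ with the following properties.
\begin{itemize}
\item[(1)] $M\subset[-K_I,K_I]^m$.
\item[(2)] $\tau(M)\ge\tau_g$, and each point has a neighborhood in $M$ of reach at least $\tau_\ell$.
\item[(3)] If $p,q_1,q_2$ are interior points of $M$ and $q_1,q_2\in B_M(p,2\sqrt3\tau_g)$, then a geodesic in the interior of $M$ joins $q_1$ to $q_2$.
\item[(4)] $\vol_M(B_M(p,r))\ge K_v\omega_dr^d$ whenever $p\in M$ and $0<r\le\sqrt3\tau_g$.
\end{itemize}
The class $\cP^d$ consists of the distributions $P$ that are supported on some $M\in\cM^d$ and have density at most $K_p$ with respect to $\vol_M$. For these, $d(P)=d$. Finally, $\cP=\bigcup_{d=1}^m\cP^d$.
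\end{defn}

In (3) we have made explicit that $q_1$ and $q_2$ are interior points, as the ends of a path in the interior must be. Our upper bound uses neither (3) nor (4). All the geometry it needs is in the next lemma, for which we set
\[
D=\sqrt m\,K_I,\qquad \Lambda=\max\{1,D/\tau_g\},\qquad A_d=8^m\Lambda^{m-d}.
\]
The proof places disjoint ellipsoids at separated points of $M$ and compares volumes. It is a discrete counterpart of the tube estimate in \citet[Lemma 3]{KRW}.

\begin{lem}\label{lem:pack}
Let $M\in\cM^d$, $z\in\R^m$ and $s,\varepsilon>0$.
\begin{itemize}
\item[(a)] If $k\ge2$ points of $M\cap B(z,s)$ are at mutual distances at least $\varepsilon$, then $k\le A_d(s/\varepsilon)^d$.
\item[(b)] $\vol_M(B(z,s))\le\omega_dA_ds^d$.
\end{itemize}
\end{lem}

\begin{proof}
See Appendix~\ref{app:def}.
\end{proof}

\begin{rem}\label{rem:empty}
Since $M\subset B(0,D)$, part (b) gives $\vol_M(M)\le 8^m\omega_dD^d$ when $\tau_g\ge D$. For large $\tau_g$ this contradicts (4), and $\cP$ is empty. This is why \eqref{eq:lower} needs a hypothesis on $\tau_g$.
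\end{rem}

\section{Upper Bound for Deciding Between Two Dimensions}\label{sec:upper}

Fix $1\le d_1<d_2\le m$. To decide between these dimensions, we check whether the sample obeys the packing bound for dimension $d_1$.

\begin{defn}
A tuple $(x_1,\ldots,x_n)$ of points of $\R^m$ is \emph{$d$-crowded} if, for each $2\le k\le n$, any $k$ of its entries include two at distance at most $D(A_d/k)^{1/d}$.
\end{defn}

The $d$-crowded tuples form a closed set, and deleting an entry leaves a tuple $d$-crowded. By Lemma~\ref{lem:pack}(a) with the ball $B(0,D)$, every tuple of points on a manifold in $\cM^d$ is $d$-crowded.

Hence the test that answers $d_1$ exactly when the sample is $d_1$-crowded never errs on $\cP^{d_1}$. On $\cP^{d_2}$ it errs rarely, for the following reason. In a $d_1$-crowded sample, half of the points have a neighbor at distance $O(n^{-1/d_1})$. A new $d_2$-dimensional observation falls that close to one of the others with probability $O(n^{1-d_2/d_1})$, and this factor is gained once for every observation.

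\begin{prop}\label{prop:crowded}
Let $P\in\cP^{d_2}$ and $\alpha=d_2/d_1$, and let $p_n$ be the probability that $n$ independent observations from $P$ are $d_1$-crowded. Then
\[
p_n\le\beta^{n-1}(n!)^{1-\alpha},\qquad\text{where}\quad
\beta=2K_p\,\omega_{d_2}A_{d_2}D^{d_2}(2A_{d_1})^{\alpha}.
\]
\end{prop}

\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

The power of $\Lambda$ in $\beta$ is $\alpha m+m-2d_2$, and $n!\ge(n/e)^n$. So the proposition also recovers the upper bound for two dimensions in \citet[Proposition 9]{KRW}.

\section{Lower Bound for Deciding Between Dimensions One and Two}\label{sec:lower}

Theorem~\ref{thm:main} requires a lower bound only for this pair of dimensions, so we work in the plane $\R^2\times\{0\}\subset\R^m$. Write $K=K_I$ and $\tau=\tau_\ell$, and assume that $\tau_g\le K$. We may take $\tau<\infty$, since otherwise \eqref{eq:lower} is trivial. The two-dimensional distribution is the uniform distribution $Q$ on the closed disc $\Delta$ of radius $K$ about the origin.

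To define the one-dimensional distributions, put
\[
J=\Bigl\lceil\frac{K}{6\tau}\Bigr\rceil,\qquad
k=\Bigl\lceil\frac nJ\Bigr\rceil,\qquad
h=\frac Kk,\qquad
w=\frac1{60}\min\Bigl\{\tau,\frac{h^2}{\tau}\Bigr\}.
\]
Note that $w\le\tau/60$ and $w\le h/60\le K/60$. Consider the $J$ \emph{rows}
\[
[-K/2,K/2]\times\{-K/2+6\tau j\},\qquad 0\le j<J,
\]
which lie in $[-K/2,K/2]^2$. Join consecutive rows by outward semicircles of radius $3\tau$, alternately on the right and on the left. Let $\gamma_0:[0,L]\to\R^2$ parametrize the resulting zigzag by arc length.

Cutting each row into $k$ equal parts gives $N=Jk\ge n$ parameter intervals $[s_i,s_i+h]$. Let $\phi_i(s)=\sin^2(\pi(s-s_i)/h)$ on the $i$th interval and $\phi_i(s)=0$ elsewhere. For $\theta\in[0,w]^N$ and $e_2=(0,1)$, define
\[
\gamma_\theta(s)=\gamma_0(s)+\sum_{i=1}^N\theta_i\phi_i(s)\,e_2 .
\]
Let $P_\theta$ be the law of $\gamma_\theta(S)$, where $S$ is uniform on $[0,L]$.

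\begin{lem}\label{lem:member}
We have $Q\in\cP^2$, and $P_\theta\in\cP^1$ for every $\theta\in[0,w]^N$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

As its height varies, the $i$th bump sweeps out the region
\[
T_i=\{\gamma_0(s)+t\phi_i(s)e_2:\ s_i<s<s_i+h,\ 0<t<w\}.
\]
These regions are disjoint subsets of $\Delta$, each of area $hw/2$. Let $T$ be the set of $n$-tuples whose entries lie in $n$ different regions. If $\theta$ is uniformly random, observations on different bumps involve independent heights, so on $T$ they resemble a planar sample.

\begin{lem}\label{lem:mix}
Let $\overline P$ be the average of $P_\theta^{(n)}$ over $\theta$ uniform on $[0,w]^N$. Then $\overline P(G)\ge Q^{(n)}(G)$ for every Borel set $G\subset T$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The lower bound now comes down to computing $Q^{(n)}(T)$.

\begin{prop}\label{prop:lower}
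If $\tau_g\le K_I$, then every estimator $\dhat$ satisfies
\[
\sup_{P\in\cP^1\cup\cP^2}P^{(n)}\bigl(\dhat\ne d(P)\bigr)\ge10^{-6n}\min\bigl\{\tau_\ell^{-4}n^{-2},1\bigr\}^n.
\]
\end{prop}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\section{Upper and Lower Bounds in the General Case}\label{sec:general}

When all dimensions from $1$ to $m$ are allowed, we run the tests of Section~\ref{sec:upper} in increasing order, as \citet{KRW} do with theirs. Let $\dhat$ be the least $d<m$ for which the sample is $d$-crowded, and let $\dhat=m$ if there is none.

\begin{prop}\label{prop:general}
There is a constant $C$, depending only on $K_I$, $K_p$ and $m$, such that this estimator satisfies
\[
\sup_{P\in\cP}P^{(n)}\bigl(\dhat\ne d(P)\bigr)\le C^n\max\bigl\{1,\tau_g^{-(m^2-m)n}\bigr\}\,n^{-\frac n{m-1}}.
\]
\end{prop}

\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

Proposition~\ref{prop:general} gives \eqref{eq:upper}. Since $\cP^1\cup\cP^2\subset\cP$, Proposition~\ref{prop:lower} gives \eqref{eq:lower}. This proves Theorem~\ref{thm:main}.

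\section{Conclusion}

The superexponential decay of $R_n$ rests on two metric facts: the lower-dimensional support has small packing numbers, and the higher-dimensional distribution gives little mass to balls. The manifold structure enters the upper bound only to supply these facts.

We have not narrowed the gap between the exponents in \eqref{eq:upper} and \eqref{eq:lower}. Also, like the original estimator, ours requires knowledge of $\tau_g$ and $K_I$, and it is a tool for bounding the risk rather than a practical procedure.

\appendix

\section{Proofs for Section~\ref{sec:def}}\label{app:def}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
(a) Since $M\subset B(0,D)$, we may assume that $s\le D$. Apply Lemma~\ref{lem:federer} with $t=D/\Lambda\le\tau_g$, and put $r=s/(2\Lambda)\le t/2$. Let $x,y\in M$, and let $u\perp V_x$ and $v\perp V_y$ have length at most $r$. Then $|\langle u,y-x\rangle|$ and $|\langle v,y-x\rangle|$ are at most $\|y-x\|^2/4$. Hence $\langle(y+v)-(x+u),\,y-x\rangle\ge\|y-x\|^2/2$, and so
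\begin{equation}\label{eq:sep}
\|(y+v)-(x+u)\|\ge\tfrac12\|y-x\|.
\end{equation}
Center an open ellipsoid at each of the $k$ given points $x$, with $d$ semi-axes of length $\varepsilon/4$ along $V_x$ and $m-d$ semi-axes of length $r$ orthogonal to $V_x$. Every point of this ellipsoid is at distance less than $\varepsilon/4$ from some $x+u$ as above. By \eqref{eq:sep}, the ellipsoids are disjoint. They lie in $B(z,2s)$, because $r\le s$ and $\varepsilon\le2s$. Comparing volumes gives
\[
k\Bigl(\frac\varepsilon4\Bigr)^d\Bigl(\frac{s}{2\Lambda}\Bigr)^{m-d}\le(2s)^m,
\]
which implies $k\le8^m\Lambda^{m-d}(s/\varepsilon)^d$.

(b) For $\varepsilon\le s$, a maximal $\varepsilon$-separated subset of $M\cap B(z,s)$ has at most $A_d(s/\varepsilon)^d$ points. The balls of radius $\varepsilon$ about these points cover $M\cap B(z,s)$, and each contributes $\omega_d\varepsilon^d$ to the sum defining Hausdorff measure. Let $\varepsilon\to0$.
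\end{proof}

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:crowded}]
Let $n\ge2$ and $\varepsilon=D(2A_{d_1}/n)^{1/d_1}$. Call $X_i$ \emph{isolated} if it lies outside $\bigcup_{j\ne i}B(X_j,\varepsilon)$. A $d_1$-crowded sample has at most $n/2$ isolated points, since any $k>n/2$ of its points include two at distance at most $\varepsilon$. Writing $X_{-i}$ for the sample $X$ with $X_i$ deleted, we therefore have
\[
\frac n2\,1(X\text{ is $d_1$-crowded})\le\sum_{i=1}^n1(X_{-i}\text{ is $d_1$-crowded})\;1(X_i\text{ is not isolated}).
\]
Given $X_{-i}$, the probability that $X_i$ is not isolated is at most $nK_p\,\omega_{d_2}A_{d_2}\varepsilon^{d_2}$, by Lemma~\ref{lem:pack}(b). Taking expectations,
\[
p_n\le2nK_p\,\omega_{d_2}A_{d_2}\varepsilon^{d_2}\,p_{n-1}=\beta\,n^{1-\alpha}p_{n-1}.
\]
Since $p_1=1$, the claim follows by induction.
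\end{proof}

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:member}]
In condition (4) we have $K_v\le1/4$ and $r\le\sqrt3\tau_g<2K$.

The disc $\Delta$ is convex and lies in the cube, so it satisfies (1)--(3). Shrinking $\Delta$ toward $p$ by the factor $r/(2K)$ shows that $B_\Delta(p,r)$ has area at least $\pi r^2/4$, which gives (4). The density of $Q$ is $1/(\pi K^2)\le K_p$. Thus $Q\in\cP^2$.

Let $M_\theta$ be the image of $\gamma_\theta$. We first check its reach. It suffices to consider points $z$ of the plane, because projecting $z$ onto the plane preserves its nearest points in $M_\theta$ and does not increase its distance to them.

The open disc $U$ of radius $2\tau$ about $z$ meets the unperturbed zigzag in a connected set. To see this, note that $U$ meets each row or semicircle in a connected set. Nonconsecutive pieces are at least $6\tau$ apart, so if $U$ meets several pieces, these are one row and one adjacent semicircle. They lie on opposite sides of the vertical line through their common end $p$. If $z$ is on the side of the semicircle, its nearest point on the row is $p$. Otherwise its distance to the semicircle is attained at an end, and the end other than $p$ belongs to a row that misses $U$. In both cases $p\in U$.

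Therefore $W=\{s:\gamma_0(s)\in U\}$ is an interval. The curve $\gamma_\theta$ is $C^1$ and piecewise $C^2$. Since $|\theta_i\phi_i''|\le2\pi^2w/h^2\le1/(3\tau)$, it satisfies
\[
\|\gamma_\theta-\gamma_0\|\le\tau,\qquad\|\gamma_\theta'\|\ge1,\qquad\|\gamma_\theta''\|\le\frac1{3\tau}.
\]
Put $g(s)=\|\gamma_\theta(s)-z\|^2$. Outside $W$ we have $g\ge\tau^2$. On $W$ we have $\|\gamma_\theta-z\|<3\tau$, so that, except at finitely many points,
\[
\tfrac12g''=\|\gamma_\theta'\|^2+\langle\gamma_\theta-z,\gamma_\theta''\rangle>0 .
\]
Hence $g$ is strictly convex on $W$, and it has a unique minimizer on $[0,L]$ whenever $\dist(z,M_\theta)<\tau$. Taking $z\in M_\theta$ shows that $\gamma_\theta$ is injective. So $M_\theta$ is an arc of reach at least $\tau=\tau_\ell\ge\tau_g$, and (2) holds with $M_\theta$ itself as the neighborhood.

Condition (1) holds because $w\le K/60$, and because semicircles occur only when $3\tau<K/2$. For (3), use the subarc between the two points. For (4), the arc has length at least $K$, so an intrinsic ball of radius $r$ has length at least $\min\{r,K\}\ge r/2=\omega_1r/4$. Finally, the density of $P_\theta$ is $1/(L\|\gamma_\theta'\|)\le1\le K_p$.
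\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
The measure $\overline P$ is the law of $(\gamma_\theta(S_1),\ldots,\gamma_\theta(S_n))$, where $\theta,S_1,\ldots,S_n$ are independent and uniform. By additivity, we may assume that $G\subset T_{i_1}\times\cdots\times T_{i_n}$ with distinct indices $i_1,\ldots,i_n$. The $n$ pairs $(S_j,\theta_{i_j})$ are then independent and uniform on $[0,L]\times[0,w]$.

The map $F_i(s,t)=\gamma_0(s)+t\phi_i(s)e_2$ is a diffeomorphism from $(s_i,s_i+h)\times(0,w)$ onto $T_i$, with Jacobian of absolute value $\phi_i(s)\le1$. Moreover $\gamma_\theta(S_j)=F_{i_j}(S_j,\theta_{i_j})$ whenever the right side is defined. With $\lambda$ denoting Lebesgue measure on $\R^{2n}$, it follows that
\[
\overline P(G)\ge\frac{\lambda\bigl((F_{i_1}\times\cdots\times F_{i_n})^{-1}G\bigr)}{(Lw)^n}\ge\frac{\lambda(G)}{(Lw)^n}.
\]
Now $L=JK+3\pi\tau(J-1)\le3JK$ and $Jw\le Kw/(6\tau)+w\le K$. Hence $Lw\le\pi K^2$, and the last fraction is at least $Q^{(n)}(G)$.
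\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemmas~\ref{lem:member} and~\ref{lem:mix}, twice the maximum risk of $\dhat$ is at least
\[
\overline P(\dhat\ne1)+Q^{(n)}(\dhat=1)\ge Q^{(n)}(T).
\]
Since $n!\binom Nn\ge(n/e)^n(N/n)^n$ and $Nh=JK\ge K^2/(6\tau)$,
\[
Q^{(n)}(T)=n!\binom Nn\Bigl(\frac{hw}{2\pi K^2}\Bigr)^n\ge\Bigl(\frac{w}{12e\pi\tau}\Bigr)^n.
\]
From $k\le1+6n\tau/K$ and $K\ge1$ we get $\tau/h=k\tau/K\le\tau+6n\tau^2\le7\max\{1,n\tau^2\}$. Thus
\[
\frac w\tau=\frac1{60}\min\Bigl\{1,\frac{h^2}{\tau^2}\Bigr\}\ge\frac1{2940}\min\{1,\tau^{-4}n^{-2}\}.
\]
The proposition follows because $2\cdot12e\pi\cdot2940<10^6$.
\end{proof}

\section{Proofs for Section~\ref{sec:general}}\label{app:general}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $P\in\cP^{d_2}$. The sample is almost surely $d_2$-crowded, so an error requires it to be $d_1$-crowded for some $d_1<d_2$. For each such $d_1$, the ratio $\alpha=d_2/d_1$ satisfies
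\[
\alpha-1\ge\frac1{m-1},\qquad \alpha m+m-2d_2\le m+(m-2)d_2\le m^2-m.
\]
Since $\Lambda\le D\max\{1,\tau_g^{-1}\}$, the second inequality gives $\beta\le C_0\max\{1,\tau_g^{-(m^2-m)}\}$, where $C_0\ge1$ depends only on $K_I$, $K_p$ and $m$. The first gives $(n!)^{1-\alpha}\le e^nn^{-n/(m-1)}$. Summing the bound of Proposition~\ref{prop:crowded} over the fewer than $m$ values of $d_1$ proves the claim with $C=emC_0$.
\end{proof}

\end{document}
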